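\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\rep}[1]{{\bf #1}}
\newcommand{\bep}[1]{\overline{\bf #1}}

\begin{document}

\title{An SO(10) Sum Rule for Quark and Lepton Masses without Family Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A renormalizable Yukawa sector for supersymmetric $SO(10)$ is given in which
no symmetry distinguishes the three families, all nine charged fermions are
massive, and every interfamily hierarchy is a power of one ratio of scales.
No representation larger than the adjoint is used. If the direction of the
adjoint expectation value is real, the $b$--$\tau$ and Georgi--Jarlskog
relations are replaced by
\[
\frac{m_\tau(m_\mu-m_e)}{m_b(m_s-m_d)}=2+3\kappa,\qquad
\frac{m_\tau}{m_b}\cong\kappa,\qquad
\kappa^3\equiv\frac{m_em_\mu m_\tau}{m_dm_sm_b}.
\]
Present data satisfy both relations to one percent without supersymmetric
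threshold corrections. A point with eight real parameters reproduces eleven
measured mass ratios and CKM parameters to within $1.3\sigma$. One neutrino is
massless, and the leptonic CP phase is constrained by $|V_{ub}|$.
\end{abstract}
\newpage

In this Letter we construct an $SO(10)$ model without family symmetry that
covers all three families and agrees with the data at their present precision.
Its central result is a sum rule among the six down-quark and charged-lepton
masses. All masses are understood to be taken at the unification scale.

Babu and Barr$^1$ traced nine features of the spectrum to the couplings of the
families to a few superheavy multiplets. Their model needed two unrelated small
quantities and left the $u$ quark massless. It gave the classic values$^2$
$m_\tau/m_b\cong1$, $m_\mu/m_s\cong3$ and $m_e/m_d\cong\frac13$. Without
threshold corrections these ratios are now$^3$ $1.33$, $4.31$ and $0.408$,
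which are larger by 33\%, 44\% and 22\%. Later family-blind $SO(10)$ models
either describe only the two heavy families$^{4,5}$ or account for the spectrum
statistically.$^6$ A recent treatment with abelian flavor symmetries reaches
order-of-magnitude accuracy with three small parameters.$^7$ Models with large
Higgs representations fit the data, but take the hierarchies as input.$^8$ Many
other Clebsch factors have been catalogued,$^{9,10}$ yet the best pair examined
in Ref.~3 misses the measured value of $m_\mu m_d/m_sm_e$ by more than $4\sigma$.

We take the Yukawa superpotential to be the sum of three pieces:
\begin{align}
W_{spinor}={}&\bar\psi_a(M_a\psi_a+a_i\rep{16}_iS_a)
 +\bar\psi_b(M_b\psi_b+b_i\rep{16}_iS_b)\nonumber\\
&+\bar\psi_c(M_c\psi_c+c_i\rep{16}_iS_c)
 +\bar\psi'(M'\psi'+\lambda\,\rep{45}_H\psi_b)\nonumber\\
&+\tfrac12h_1\psi_a\psi_a\rep{10}_H
 +(h_2\psi_a\psi'+\tfrac12h_3\psi_c\psi_c)\rep{10}'_H,\label{Ws}\\[1ex]
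W_{vector}={}&g_1\psi_aT_1\rep{16}_H+g_2\psi_aT_2\rep{16}'_H
 +f_1T_1\rep{45}_HT_2\nonumber\\
&+g_3\psi_bT_3\rep{16}_H+g_4\psi_cT_4\rep{16}_H
 +f_2T_3\rep{45}_HT_4\nonumber\\
&+g_5\psi_bT_5\rep{16}_H+g_6\psi'T_6\rep{16}'_H+f_3S\,T_5T_6,\label{Wv}\\[1ex]
W_{singlet}={}&(g_7\psi_bN_1+n_i\rep{16}_iN_2)\bep{16}'_H
 +\tfrac12(f_4N_1^2+f_5N_2^2)S_c\nonumber\\
&+e_{ij}\rep{16}_iN'_j\bep{16}_H.\label{Wn}
\end{align}
The families are the $\rep{16}_i$. The extra matter consists of four spinors
$\psi$ with conjugates $\bar\psi$, six vectors $T$, and five singlets $N_{1,2}$,
$N'_j$. There are more fields than in Ref.~1, but their total Dynkin index, 22,
is that of the second model given there. The $S$ fields are singlet Higgs
fields. The dimensionless couplings are complex and of order one.

With $\epsilon\sim0.1$ the ratio of the unification scale to the masses in
eq.~\eqref{Ws}, and with the vacuum specified below, we shall derive the
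following.

\noindent{\it The hierarchy:}

\noindent{\bf (I)} $m_u:m_c:m_t\sim\epsilon^4:\epsilon^2:1$, while $m_d:m_s:m_b$
and $m_e:m_\mu:m_\tau$ both go as $\epsilon^3:\epsilon:1$.

\noindent{\bf (II)} $V_{us}\sim V_{cb}\sim\epsilon$ and $V_{ub}\sim\epsilon^2$.

\noindent{\it The mass ratios,} with
$\kappa^3\equiv m_em_\mu m_\tau/m_dm_sm_b$:

\noindent{\bf (III)} $m_\tau(m_\mu-m_e)/[m_b(m_s-m_d)]=2+3\kappa$, up to relative
corrections of order $\epsilon^2$.

\noindent{\bf (IV)} $m_\tau/m_b\cong\kappa$.

\noindent{\it The quark mixing angles:}

\noindent{\bf (V)} $\tan\theta_c\cong\sqrt{m_d/m_s}$ (see Ref.~11).

\noindent{\bf (VI)} $|V_{td}|^2\cong\dfrac{\kappa}{\kappa+2}\,
\dfrac{m_d}{m_s+m_d}\,\dfrac{m_c}{m_t}$.

\noindent{\it The neutrinos:}

\noindent{\bf (VII)} One neutrino is massless, and the atmospheric and solar
angles are generically large.

\noindent{\bf (VIII)} The mixing-matrix column of the massless state obeys an
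inequality fixed by $|V_{ub}|$ and the charged-fermion masses.

Items {\bf (I)}, {\bf (II)} and {\bf (V)} contain six of the nine features of
Ref.~1. Items {\bf (III)} and {\bf (IV)} replace the other three, and
{\bf (VI)}--{\bf (VIII)} go beyond that list.

The form of eqs.~\eqref{Ws}--\eqref{Wn} is enforced by matter parity and a
$U(1)\times Z_2$ under which the three families are {\it neutral}. With the
$Z_2$ parity written as a superscript, the charges are
\[
\begin{array}{cccccccccc}
\rep{16}_i&\psi_a&\psi_b&\psi_c&\psi'&T_1&T_2&T_{3,5}&T_4&T_6\\
0^+&7^+&0^-&9^+&11^+&-8^+&-3^-&-1^-&-10^+&-7^-\\[1.5ex]
N_1&N_2&N'_j&&S_a&S_b&S_c&S&&\\
-\frac92^-&-\frac92^+&\frac14^+&&7^+&0^-&9^+&8^+&&\\[1.5ex]
\rep{45}_H&\rep{10}_H&\rep{10}'_H&\rep{16}_H&\rep{16}'_H&\bep{16}_H&\bep{16}'_H&&&\\
11^-&-14^+&-18^+&1^+&-4^-&-\frac14^+&\frac92^+&&&
\end{array}
\]
Each $\bar\psi$ has the charge opposite to its partner. Adding charges, one
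finds three further kinds of renormalizable matter coupling allowed by the
$U(1)$. The first comes from a listed term by a single exchange
$\rep{16}_i\leftrightarrow\psi_b$, $N_1\leftrightarrow N_2$ or
$M\leftrightarrow S_b$. The second is $T_1T_{3,5}S_c$. Both kinds are odd under
the $Z_2$. The third consists of $T_5\rep{45}_HT_4$ and $ST_3T_6$, which are
removed by a linear redefinition of $T_3$ and $T_5$.

As in Refs.~1 and 4, we specify the vacuum expectation values (VEVs) and do not
construct the Higgs potential. Three assumptions are made.

(i) The adjoint has $\langle\rep{45}_H\rangle=\Omega Q$, where
\begin{equation}
Q=-\tfrac32(B-L)+2t\,I_{3R}
\end{equation}
and $t$ is real and negative. On the $SU(5)$ $\rep5$ in a vector, $Q$ has the
value $Q_5=1$ for the color triplet and $Q_5=t$ for the doublet. On a spinor,
\begin{equation}
Q_q=-\tfrac12,\quad Q_{u^c}=\tfrac12-t,\quad Q_{e^c}=t-\tfrac32,\quad
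Q_{d^c}=\tfrac12+t,\quad Q_l=\tfrac32.\label{Q}
\end{equation}

(ii) The masses in eq.~\eqref{Ws} and the VEVs of $S_a$ and $S_b$ are of one
order $M$, while $\langle S\rangle\sim\Omega\sim\epsilon M$. The term
$\Phi(S_aS_c-S^2)$ then gives $\langle S_c\rangle\sim\epsilon^2M$. Here $\Phi$
is a singlet of charge $-16^+$, which cannot couple to matter. The $\rep{16}_H$
and $\bep{16}_H$ have $SU(5)$-singlet VEVs $V$, at most of order
$\epsilon\Omega$. The primed spinor Higgs fields have none.$^{12}$

(iii) The light doublet $H_d$ lies in $\rep{16}_H$ and $\rep{16}'_H$, with VEVs
$v$ and $v'$. The light doublet $H_u$ lies in $\rep{10}_H$, $\rep{10}'_H$ and
$\bep{16}'_H$.

To first order in the weak scale, the light mass matrices are obtained by
restricting the superpotential to the null space of the superheavy mass terms.
Absorb $\langle S_a\rangle/M_a$ into $a_i$, and likewise for $b_i$ and $c_i$, so
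that $a,b\sim1$ and $c\sim\epsilon^2$. Varying the $\bar\psi$ gives
\begin{equation}
\psi_a=-a_i\rep{16}_i,\quad\psi_b=-b_i\rep{16}_i,\quad\psi_c=-c_i\rep{16}_i,
\quad\psi'=-\epsilon Q\psi_b,\label{null}
\end{equation}
where now $\epsilon\equiv\lambda\Omega/M'$. Because the adjoint is antisymmetric,
\[
T_1\langle\rep{45}_H\rangle T_2=\Omega Q_5\,
[\,\rep5(T_1)\bep5(T_2)-\rep5(T_2)\bep5(T_1)\,].
\]
Varying the six $\rep5(T)$ therefore gives $\bep5(T_1)=\bep5(T_5)=0$ and
\begin{equation}
\begin{aligned}
\bep5(T_2)&=-\frac{g_1V}{f_1\Omega Q_5}\,\bep5(\psi_a),&\qquad
\bep5(T_3)&=\frac{g_4V}{f_2\Omega Q_5}\,\bep5(\psi_c),\\
\bep5(T_4)&=-\frac{g_3V}{f_2\Omega Q_5}\,\bep5(\psi_b),&
\bep5(T_6)&=-\frac{g_5V}{f_3\langle S\rangle}\,\bep5(\psi_b).
\end{aligned}
\end{equation}
Inserting these in the couplings $\rep{10}(\psi)\,\bep5(T)\,H_d$ of
eq.~\eqref{Wv}, one has for the down quarks and charged leptons
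\begin{align}
W_{mass}={}&-\frac{g_1g_2Vv'}{f_1\Omega Q_5}\,\rep{10}(\psi_a)\bep5(\psi_a)
-\frac{g_5g_6Vv'}{f_3\langle S\rangle}\,\rep{10}(\psi')\bep5(\psi_b)\nonumber\\
&+\frac{g_3g_4Vv}{f_2\Omega Q_5}
\left[\rep{10}(\psi_b)\bep5(\psi_c)-\rep{10}(\psi_c)\bep5(\psi_b)\right].
\end{align}
The up-quark masses come from the last line of eq.~\eqref{Ws}. With
eqs.~\eqref{Q} and \eqref{null}, the three matrices are
\begin{align}
D&=m_D\left[aa^T+x\,bb^T+y\,(bc^T-cb^T)\right],\label{D}\\
L&=\frac{m_D}{t}\left[aa^T+kx\,bb^T+y\,(bc^T-cb^T)\right],\label{L}\\
U&=m_U\left[aa^T+u\,(ba^T+p\,ab^T)+w\,cc^T\right],\label{U}
\end{align}
where
\begin{equation}
k=t\,\frac{Q_{e^c}}{Q_q}=t(3-2t),\qquad p=\frac{Q_{u^c}}{Q_q}=2t-1.
\end{equation}
Rows are labelled by $q$ in $U$ and $D$, and by $e^c$ in $L$.

The origin of these forms is easily stated. Two terms of $D$ and $L$ pass
through vectors whose mass comes from the adjoint, and so carry $1/Q_5$. The
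remaining term has the adjoint acting on the $\rep{10}$ of $SU(5)$. One number,
$t$, therefore sets every Clebsch factor. The antisymmetric term and the $u$
term have the structure found in Ref.~1. Inverse Clebsch factors from messenger
masses were studied in Ref.~9, and adjoints of arbitrary direction in Ref.~10.

On the null space, fermions of type $f$ have the kinetic matrix
\begin{equation}
K_f=(1+a^*a^T+b^*b^T+c^*c^T)+|\epsilon|^2Q_f^2\,b^*b^T+O(V^2/\Omega^2).\label{K}
\end{equation}
The part in parentheses is common to all $f$. The change of basis that turns it
into the unit matrix only replaces $a$, $b$, $c$ by three other generic vectors.
The rest is of order $\epsilon^2$ and is estimated below. After absorbing lengths
and phases into the coefficients, we may choose axes with
\begin{equation}
a=(0,0,1),\qquad b=(0,\sin\theta,\cos\theta),\qquad c=(1,c_2,c_3).
\end{equation}
Then $x,u\sim\epsilon$, $y\sim\epsilon^2$ and $w\sim\epsilon^4$, while $\theta$,
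$c_2$ and $c_3$ are of order one. Also $m_D\sim v'V/\Omega$, which suits a small
or moderate $\tan\beta$. Define
\[
r=\cot\theta,\quad X=x\sin^2\theta,\quad Y=y\sin\theta,\quad Z=u\sin\theta,
\quad\zeta=c_3-rc_2.
\]
In these variables
\begin{equation}
\frac{D}{m_D}=\begin{pmatrix}0&-Y&-Yr\\Y&X&Xr+Y\zeta\\
Yr&Xr-Y\zeta&1+Xr^2\end{pmatrix},\label{Dm}
\end{equation}
\begin{equation}
\frac{U}{m_U}=\begin{pmatrix}0&0&0\\0&0&Z\\0&pZ&1+(1+p)rZ\end{pmatrix}+w\,cc^T,
\label{Um}
\end{equation}
and $tL/m_D$ is eq.~\eqref{Dm} with $X$ replaced by $kX$.

We now derive the mass relations. Multiplication shows that the matrix in
eq.~\eqref{Dm} has determinant $Y^2$ and adjugate
\begin{equation}
\begin{pmatrix}X&Y&0\\-Y&0&0\\0&0&0\end{pmatrix}
+Y^2\begin{pmatrix}\zeta\\r\\-1\end{pmatrix}
\begin{pmatrix}\zeta&r&-1\end{pmatrix}.\label{adj}
\end{equation}
Summing the squared moduli of the entries of eqs.~\eqref{Dm} and \eqref{adj}
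gives the other two invariants. In units of $|m_D|$, exactly,
\begin{align}
m_dm_sm_b&=|Y|^2,\label{i3}\\
\sum_i m_i^2&=1+2r^2\,{\rm Re}X+(1+r^2)^2|X|^2+2|Y|^2(1+r^2+|\zeta|^2),\label{i1}\\
\sum_{i<j}m_i^2m_j^2&=|X+Y^2\zeta^2|^2+2|Y|^2+|Y|^4(1+r^2)(1+r^2+2|\zeta|^2).
\label{i2}
\end{align}
The same formulas hold for the leptons with $X\to kX$, in units of $|m_D/t|$.
They give the down-quark and lepton parts of {\bf (I)}.

The determinant does not contain $X$. This happens because the antisymmetric term
is built from the same vector $b$ as the $x$ term. Hence
\begin{equation}
\kappa=1/|t|.\label{kappa}
\end{equation}
Next, the left side of eq.~\eqref{i2} equals
$m_b^2(m_s-m_d)^2+2m_b|Y|^2+m_d^2m_s^2$, so that
\begin{equation}
m_b^2(m_s-m_d)^2=|X+Y^2\zeta^2|^2+2|Y|^2(1-m_b)+O(|Y|^4).
\end{equation}
By eq.~\eqref{i1}, $m_b=1+r^2{\rm Re}X+O(\epsilon^2)$. Thus $m_b(m_s-m_d)=|X|$,
with a relative error whose leading term is at most
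$|Y^2/X|(r^2+|\zeta|^2)$. This error is of order $\epsilon^3$, and numerically
$|Y^2/X|\cong10^{-3}$. Dividing the lepton formula by the quark formula gives
\begin{equation}
\frac{m_\tau(m_\mu-m_e)}{m_b(m_s-m_d)}=\frac{|k|}{t^2}=\frac{|3-2t|}{|t|}
=2+3\kappa,\label{sum}
\end{equation}
which is {\bf (III)}. It holds for all values of the angle $\theta$ and of the
phases of the Yukawa couplings. If $t$ were complex, the last equality would
become $\le$.

Finally, subtracting $m_s^2+m_d^2$ from eq.~\eqref{i1} gives
$m_b^2=1+2r^2{\rm Re}X+r^2(2+r^2)|X|^2+O(\epsilon^3)$. Therefore
\begin{equation}
\frac{m_\tau}{m_b}=\kappa\left[1+(k-1)r^2\,{\rm Re}X+O(\epsilon^2)\right],
\label{btau}
\end{equation}
which is {\bf (IV)}. We shall find $r\cong0.9$, $|X|\cong0.017$ and $k\cong-3.4$.
The correction is then at most 6\% for any phase. For imaginary $X$ it is
$\frac12(k^2-1)r^2(2+r^2)|X|^2\cong0.3\%$.

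The data of Ref.~3, for $\tan\beta=10$ and no threshold corrections, are as
follows. The last two columns use $m_e/m_\mu=0.004747$ and $m_d/m_s=0.0502$.
\begin{center}
\begin{tabular}{c|ccc|c|cc}
$M_{SUSY}$&$m_\tau/m_b$&$m_\mu/m_s$&$m_e/m_d$&$\kappa$&left of {\bf (III)}&$2+3\kappa$\\\hline
3 TeV&1.313(13)&4.33(6)&0.410(7)&1.326&5.96&5.98\\
10 TeV&1.330(13)&4.31(6)&0.408(7)&1.327&6.01&5.98
\end{tabular}
\end{center}
The experimental uncertainty in the difference of the last two columns is about
0.1. Both {\bf (III)} and {\bf (IV)} are satisfied.

The agreement can be displayed in another way. If the correction in
eq.~\eqref{btau} is dropped, eqs.~\eqref{kappa} and \eqref{sum} give
\begin{equation}
\frac{m_\mu m_d}{m_sm_e}=\left[\frac{2+3\kappa}{\kappa^2}\,
\frac{1-m_d/m_s}{1-m_e/m_\mu}\right]^2.
\end{equation}
The left side is insensitive to running and to thresholds, and equals$^3$
$10.58\pm0.11$. This input fixes $\kappa=1.324\pm0.006$, and with it
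\begin{equation}
m_\tau/m_b=1.32,\qquad m_\mu/m_s=4.30,\qquad m_e/m_d=0.407.
\end{equation}
All three lie within one standard deviation of the tabulated values.

Two effects limit this test. First, the $\epsilon^2$ term in eq.~\eqref{K}
divides the component of $f$ along $b$ by $N_f=(1+|\epsilon b|^2Q_f^2)^{1/2}$,
where $|b|<1$ is the length of $b$ in the canonical basis. Both $\kappa^3$ and
the left side of eq.~\eqref{sum} are then multiplied by
\[
N_qN_{d^c}/N_{e^c}N_l\cong1-3.5\,|\epsilon b|^2.
\]
For $|\epsilon b|=0.05$ this shifts the sum rule by 0.7\%, and the $V^2/\Omega^2$
terms are of similar size. Second, threshold corrections $\eta_q$ and $\eta_b$ to
the light and heavy down-type Yukawa couplings$^3$ shift the difference of the
two sides by $3.3\eta_q+4.7\eta_b$. The model thus requires this combination to
be small, as it is for small $\tan\beta$ or small $\mu$.

We turn to the quark mixing angles. Up to relative corrections of order
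$\epsilon$, the left-handed top and bottom quarks point along the third columns
of eqs.~\eqref{Um} and \eqref{Dm}, that is, along $(0,Z,1)$ and $(-Yr,Xr,1)$. To
the same accuracy, eliminating the third family leaves the blocks
\begin{equation}
D:\ \begin{pmatrix}0&-Y\\Y&X\end{pmatrix},\qquad
U:\ \begin{pmatrix}w&wc_2\\wc_2&-pZ^2\end{pmatrix}.
\end{equation}
Hence $m_c/m_t\cong|pZ^2|$ and $m_u/m_t\cong|w|$, which completes {\bf (I)}. The
first block is diagonalized by an angle with $\tan\theta_d=\sqrt{m_d/m_s}$. The
second needs only $\theta_u\cong|c_2|\,m_u/m_c$, which is smaller by a power of
$\epsilon$. This gives {\bf (V)}.

The left-handed $d$ quark is the dominant direction of the rows of
eq.~\eqref{adj}. Its component along the third axis is thus only of order
$Y^2\zeta/X\sim\epsilon^3$. It follows that
\begin{equation}
|V_{cb}|\cong|Xr-Z|,\qquad|V_{ub}|\cong|Y|\,r,\qquad
|V_{td}|\cong|Z|\sin\theta_d,\label{ckm}
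\end{equation}
and that the angle $\alpha$ of the unitarity triangle is $|\arg(X/Z)|$ at leading
order. This establishes {\bf (II)}.

Since $|p|=1+2/\kappa$, the last of eqs.~\eqref{ckm} is {\bf (VI)}.$^{13}$ It gives
$|V_{td}|=0.0074$, which is 11\% below the value 0.0083 implied by the data. The
leading neglected term has relative size $|Y\zeta/Z|\cong0.12|\zeta|$. The second
of eqs.~\eqref{ckm} determines the angle between the vectors $a$ and $b$:
\begin{equation}
r=\cot\theta\cong\frac{|V_{ub}|\,m_b}{\sqrt{m_dm_s}}\cong0.88.\label{r}
\end{equation}
A symmetry distinguishing the families would make $a$ and $b$ orthogonal, and
$V_{ub}$ would vanish at this order. Here $V_{ub}$ is a measure of the absence of
such a symmetry.

If $Z$ is real, an imaginary $X$ both removes the linear term in
eq.~\eqref{btau} and makes the unitarity triangle nearly right-angled.$^{14}$ We
therefore consider the point
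\begin{equation}
\begin{gathered}
t=-0.756,\quad r=0.86,\quad X=0.01722\,i,\quad Y=0.004059,\\
Z=-0.0353,\quad w=5.9\times10^{-6}\,i,\quad c=(1,-3,-1.65).
\end{gathered}\label{point}
\end{equation}
These values were read off from the formulas above, with no attempt at a best
fit. For $\epsilon=0.1$ they correspond to
\[
|x|=0.3\,\epsilon,\quad|u|=0.5\,\epsilon,\quad|y||c|=1.9\,\epsilon^2,\quad
|w||c|^2=0.75\,\epsilon^4.
\]
The first two coefficients include the factor $|Q_q|=\frac12$, so no further small
number is hidden in the couplings.

Eqs.~\eqref{i3}--\eqref{i2} give
\begin{align*}
(m_d,m_s,m_b)&=(0.000909,\ 0.01812,\ 1.0003)\,|m_D|,\\
(m_e,m_\mu,m_\tau)&=(0.0002792,\ 0.05881,\ 1.0035)\,|m_D/t|.
\end{align*}
The eigenvectors of $DD^\dagger$ and $UU^\dagger$ needed for the CKM matrix are,
before normalization,
\begin{align*}
d_L&=(1,\ 0.2247i,\ 0.00017-0.00085i),\\
b_L&=(-0.00347+0.00010i,\ 0.00423+0.01469i,\ 1),\\
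u_L&=(1,\ 0.00011-0.00564i,\ -0.00020i),\\
t_L&=(0,\ -0.0335,\ 1).
\end{align*}
Their scalar products give the following comparison with the data.$^{15}$ The sign
of $\delta_{CKM}$ can be reversed by conjugating eq.~\eqref{point}.
\begin{center}
\begin{tabular}{l|cc}
&eq.~\eqref{point}&data\\\hline
$10^3\,m_e/m_\mu$&4.747&4.747\\
$m_\mu/m_\tau$&0.0586&0.0586\\
$m_\tau/m_b$&1.327&$1.330\pm0.013$\\
$m_\mu/m_s$&4.29&$4.31\pm0.06$\\
$m_\mu m_d/m_sm_e$&10.56&$10.58\pm0.11$\\
$10^3\,m_u/m_c$&1.98&$1.98\pm0.05$\\
$10^3\,m_c/m_t$&2.84&$2.84\pm0.10$\\
$|V_{us}|$&0.2247&$0.2251\pm0.0008$\\
$|V_{cb}|\,m_b/m_s$&2.23&$2.23\pm0.04$\\
$|V_{ub}/V_{cb}|$&0.0882&$0.0882\pm0.0021$\\
$|\delta_{CKM}|$&1.11&$1.139\pm0.023$
\end{tabular}
\end{center}
With the phases fixed at multiples of $\pi/2$, eight real numbers thus account
for eleven observables. The largest deviation is $1.3\sigma$.

It remains to treat the neutrinos. The last term of eq.~\eqref{Wn} pairs the three
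$\nu^c$ with the $N'_j$ into Dirac states of mass of order $V$. These states
conserve a lepton number and give no mass to the light neutrinos. Exchange of
$N_1$ and $N_2$ gives
\begin{equation}
M_\nu=\mu_b\,bb^T+\mu_n\,nn^T,\label{nu}
\end{equation}
with $\mu_{b,n}\sim\langle H_u\rangle^2/\langle S_c\rangle\sim10^{-2}$~eV for
$\Omega=2\times10^{16}$~GeV. This matrix has rank two, and neither $b$ nor $n$ is
aligned with the third axis, which is {\bf (VII)}.$^{16}$ If the first term
dominates, $\tan\theta_{23}\cong1/r\cong1.1$, so the largeness of the atmospheric
angle is tied to the size of $V_{ub}$.$^{17}$

Whichever term dominates, the massless state $\nu_0$ is annihilated by $b^T$. In
the basis of charged-lepton mass eigenstates this reads
$\sum_\alpha b_\alpha{\cal U}_{\alpha0}=0$, where $\cal U$ is the lepton mixing
matrix. The diagonalization used above for $D$, applied to $L$, gives
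\[
(|b_e|,|b_\mu|,|b_\tau|)\cong
(\sin\theta\sin\theta_e,\ \sin\theta\cos\theta_e,\ \cos\theta),
\qquad\tan\theta_e=\sqrt{m_e/m_\mu}.
\]
At the point \eqref{point} this is $(0.052,0.757,0.651)$. The triangle inequality
then yields {\bf (VIII)}:
\begin{equation}
\bigl|\,|b_\mu{\cal U}_{\mu0}|-|b_\tau{\cal U}_{\tau0}|\,\bigr|
\le|b_e{\cal U}_{e0}|.\label{tri}
\end{equation}

For realistic mixing angles this is generically the only restriction. When it
holds, the three terms close into a triangle for suitable charged-lepton phases,
so $b$ lies in the image of the desired rank-two matrix. Subtracting the proper
multiple of $bb^T$ leaves a symmetric matrix of rank one, which determines
$\mu_n nn^T$. Both mass splittings can therefore be fitted.

For inverted ordering eq.~\eqref{tri} requires $\sin^2\theta_{23}\cong0.43$. For
normal ordering, take$^{18}$ $\sin^2\theta_{12}=0.309$ and
$\sin^2\theta_{13}=0.022$. Then $|{\cal U}_{e1}|=0.822$ and
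$|{\cal U}_{\mu1}|^2+|{\cal U}_{\tau1}|^2=0.324$, and eq.~\eqref{tri} becomes
$0.114\le|{\cal U}_{\mu1}|^2\le0.162$. In the standard parametrization
\[
|{\cal U}_{\mu1}|^2=s_{12}^2c_{23}^2+c_{12}^2s_{23}^2s_{13}^2
+2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta,
\]
so the model predicts
\begin{equation}
\begin{array}{ll}
-0.83\le\cos\delta\le-0.13&\quad(\sin^2\theta_{23}=0.47),\\
-0.70\le\cos\delta\le0.00&\quad(\sin^2\theta_{23}=0.50),\\
-0.45\le\cos\delta\le0.26&\quad(\sin^2\theta_{23}=0.56).
\end{array}
\end{equation}
A 5\% change in $r$ moves these limits by about 0.1. Leptonic CP conservation is
excluded for these values of $\theta_{23}$.

In conclusion, a family-blind $SO(10)$ theory can describe all three families
with one small ratio of scales. The direction of one adjoint VEV then fixes the
three lepton-to-quark mass ratios and relates $V_{td}$ to $m_c/m_t$. The
resulting mass relations hold at the percent level, where the classic ones need
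corrections of 20 to 45\%.

The results rest on assumptions (i)--(iii). We have not derived these from a
Higgs potential, nor treated doublet--triplet splitting and proton decay. The
operators were also chosen with the charged-fermion data in view. The independent
tests are thus the massless neutrino, the range of $\cos\delta$, the smallness of
the supersymmetric threshold corrections, and the survival of eq.~\eqref{sum} as
the quark masses become better known.

\section*{References}
\begin{enumerate}
\item K.S. Babu and S.M. Barr, Phys. Rev. Lett. {\bf 75}, 2088 (1995),
hep-ph/9503215; Phys. Rev. {\bf D56}, 2614 (1997).
\item A. Buras, J. Ellis, M.K. Gaillard and D.V. Nanopoulos, Nucl. Phys.
{\bf B135}, 66 (1978); H. Georgi and C. Jarlskog, Phys. Lett. {\bf 86B}, 297
(1979). In the oblique basis $(c,b,a)$, eqs.~\eqref{D} and \eqref{L} have the
pattern of zeros introduced by Georgi and Jarlskog.
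\item S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312, especially Secs.~2 and
4. We use their results for the 2024 PDG input.
\item S.M. Barr, ``Flavor without Flavor Symmetry,'' hep-ph/0106241. We follow
that paper in letting symmetries act on the extra fields, and in using a singlet
VEV to mix a family direction with an extra spinor.
\item L. Ferretti, S.F. King and A. Romanino, JHEP {\bf 0611}, 078 (2006);
L. Calibbi, L. Ferretti, A. Romanino and R. Ziegler, arXiv:0812.0087.
\item G. von Gersdorff, arXiv:2005.14207.
\item J. Carrasco-Martinez and L.J. Hall, arXiv:2606.07799.
\item K.S. Babu, B. Bajc and S. Saad, arXiv:1605.05116; S. Saad and
V. Susi\v{c}, arXiv:2604.04021.
\item S. Antusch and M. Spinrath, arXiv:0902.4644; S. Antusch, S.F. King and
M. Spinrath, arXiv:1311.0877.
\item S. Antusch, C. Hohl and V. Susi\v{c}, arXiv:1911.12807.
\item R. Gatto, G. Sartori and M. Tonin, Phys. Lett. {\bf 28B}, 128 (1968).
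\item Two spinor Higgs fields, only one with a singlet VEV, are used in the same
way by S.M. Barr and S. Raby, Phys. Rev. Lett. {\bf 79}, 4748 (1997), and
C.H. Albright, K.S. Babu and S.M. Barr, Phys. Rev. Lett. {\bf 81}, 1167 (1998).
\item Relations between $V_{cb}$ and $\sqrt{m_c/m_t}$ go back to J.A. Harvey,
P. Ramond and D.B. Reiss, Phys. Lett. {\bf 92B}, 309 (1980). For versions with
Clebsch factors see G. Anderson, S. Dimopoulos, L.J. Hall, S. Raby and
G.D. Starkman, Phys. Rev. {\bf D49}, 3660 (1994).
\item The link between one imaginary entry and $\alpha\cong90^\circ$ is due to
S. Antusch, S.F. King, M. Malinsk\'y and M. Spinrath, Phys. Rev. {\bf D81},
033008 (2010).
\item The data are for $M_{SUSY}=10$~TeV and $\tan\beta=10$. They are from Ref.~3,
with $M_Z$ values used for $m_e/m_\mu$, $m_u/m_c$ and the last four entries, whose
running is negligible. The ratio $m_\mu/m_\tau$ is the $M_Z$ value lowered by
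0.4\% for the one-loop effect of the $\tau$ Yukawa coupling. The ratio $m_c/m_t$
is as quoted by F. Feruglio and A. Marrone, arXiv:2609.16118.
\item For seesaws with two singlets and single-term dominance, see S.F. King,
Phys. Lett. {\bf B439}, 350 (1998); Nucl. Phys. {\bf B576}, 85 (2000);
P.H. Frampton, S.L. Glashow and T. Yanagida, Phys. Lett. {\bf B548}, 119 (2002).
\item Different relations between quark mixing and the neutrino angles were
obtained, with family symmetry, by S.M. Barr and H.-Y. Chen, JHEP {\bf 1211}, 092
(2012).
\item These are representative values; see I. Esteban {\it et al.}, JHEP
{\bf 12}, 216 (2024), arXiv:2410.05380.
\end{enumerate}

\end{document}
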